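\documentclass[preprint,11pt,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{void}[theorem]{}
\def\F{\mathbb{F}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\A{\mathcal{A}}\def\E{\mathcal{E}}\def\q{\mathsf{q}}
\def\GL{\mathrm{GL}}\def\AGL{\mathrm{AGL}}\def\Cl{\mathrm{Cl}}
\def\Exp{\mathrm{Exp}}\def\Irr{\mathrm{Irr}}\def\IBr{\mathrm{IBr}}
\def\Gal{\mathrm{Gal}}\def\End{\mathrm{End}}\def\Hom{\mathrm{Hom}}

\begin{document}
\begin{frontmatter}
\title{Dade's Conjecture with Galois Action for Double Covers of Symmetric and Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Dade's projective conjecture, refined by residues, $p$-adic Galois action and Schur indices, for the double covers of symmetric and alternating groups at every prime. We deduce the blockwise Navarro Alperin weight conjecture for spin blocks ($n\neq6$) and strengthen it to the inductive condition for $A_n$, $n\geq8$.
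\end{abstract}
\end{frontmatter}

\section{Introduction}

For $\eta\in\{\pm1\}$, let $\tilde S_n^\eta$ be the extension of $S_n$ by a central group $\langle z\rangle$ of order two in which the Coxeter generators have lifts $s_i$ with
$$s_i^2=(s_is_{i+1})^3=z^{(1-\eta)/2},\qquad [s_i,s_j]=z\quad(|i-j|\geq2).$$
We write $\tilde H$ for the preimage of $H\leq S_n$ and $\varepsilon$ for the sign character, so that $\tilde A_n=\ker\varepsilon$. A character is \emph{spin} if $z$ acts as $-1$.

Fix a prime $p$ and put $K=\Q_p$. All characters take values in $\bar K$. A weight of a finite group $G$ is a pair $(Q,\psi)$, with $Q$ a $p$-subgroup and $\psi$ a defect zero character of $N_G(Q)/Q$. The blockwise Navarro Alperin weight conjecture is the following.

\begin{conjecture}[\cite{Nav}, \cite{Tur14}]\label{BNAW}
The set $\IBr(G)$ and the set of conjugacy classes of weights of $G$ admit a bijection which respects blocks and commutes with $\mathrm{Out}(G)\times\Gal(\bar K/K)$.
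\end{conjecture}

Dade's conjecture refines Alperin's by counting ordinary characters of each defect separately. Assume that $O_p(G)$ is central. A chain $C$ of length $|C|=k$ is a sequence $O_p(G)=P_0<\dots<P_k$ of $p$-subgroups, and $G_C$ is its stabilizer. For $\chi\in\Irr(G_C)$, write $|G_C|/\chi(1)=p^dr$ with $p\nmid r$. We call $d$ the \emph{defect} and $\pm r \bmod p$ the \emph{residue} of $\chi$. For a block $B$ of $G$, let $\mathcal C^\pm(B)$ be the set of $G$-orbits of pairs $(C,\chi)$ with $(-1)^{|C|}=\pm1$ and $\mathrm{bl}(\chi)^G=B$.

\begin{conjecture}[\cite{Dad}, \cite{Uno}, \cite{Tur17}]\label{DT}
If the defect groups of $B$ are larger than $O_p(G)$, then some bijection $\mathcal C^+(B)\to\mathcal C^-(B)$ preserves the character of $O_p(G)$ below $\chi$, the defect, the residue, the field $K(\chi)$ and the Schur index of $\chi$ over $K$.
\end{conjecture}

\begin{remark}
Forget defects, residues and Schur indices, and keep only the Galois action on $p'$-roots of unity. By the argument of Kn\"orr and Robinson \cite{KR}, what remains is the alternating sum form of the Galois part of Conjecture~\ref{BNAW}; see \cite{HY} and Section~\ref{weights}.
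\end{remark}

Du and Huang \cite{DH} proved Conjecture~\ref{BNAW} for $S_n$ and $A_n$. Du, Huang and Zhang \cite{DHZ} proved it for the double covers. Conjecture~\ref{DT} is known for $p$-solvable groups \cite{Tur17}, and Dade's original conjecture is known for $S_n$ \cite{OU95,An}. For spin characters of height zero and odd $p$, residues are treated in \cite{Gra} and $p$-rationality in \cite{BN26}. We know of no earlier proof of Dade's conjecture for the spin characters, even without refinements. Our main result covers all blocks and all primes.

\begin{theorem}\label{main}
Let $p$ be any prime, $n\geq5$, and $G\in\{\tilde S_n^+,\tilde S_n^-,\tilde A_n\}$. Then Conjecture~\ref{DT} holds for every block $B$ of $G$. The bijection can be chosen to preserve the Morita class of the Wedderburn component of $\chi$ over $K$, and to commute with $\Gal(\bar K/K)$. It can also be chosen to commute with multiplication by $\varepsilon$ (if $G=\tilde S_n^\eta$ and $\varepsilon B=B$) or with conjugation by $\tilde S_n^\eta$ (if $G=\tilde A_n$).
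\end{theorem}

From Theorem~\ref{main} we recover the main theorem of \cite{DHZ} for $n\neq6$. We then strengthen it to the condition required by the reduction theorem of Feng, Fu and Zhou \cite{FFZ}.

\begin{theorem}\label{inductive}
If $n=5$ or $n\geq8$, then $A_n$ satisfies the inductive blockwise Navarro Alperin weight condition at every prime.
\end{theorem}

We do not prove Conjecture~\ref{BNAW} for arbitrary finite groups. The preprint \cite{OAI} gives the numerical conjecture without Galois action in that generality, and it is not used here. We also do not treat the exceptional covers of $A_6$ and $A_7$, or the exceptional automorphism of $S_6$.

Reducing to general linear groups, and handling these by a recursion, are ideas of Olsson and Uno \cite{OU95,OU96}; see \cite{Suk} for special linear groups. The description of spin characters by Clifford algebras goes back to Turull \cite{Tur92}. We carry out the whole count in a ring of graded Morita classes over $K$, which records all the refinements at once.

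Section~\ref{graded} introduces this ring. Section~\ref{chains} reduces Theorem~\ref{main} to one identity of power series, and Section~\ref{linear} treats general linear groups. The identity is proved in Section~\ref{odd} for odd $p$ and in Section~\ref{two} for $p=2$. Section~\ref{weights} passes to weights, and Section~\ref{last} proves Theorem~\ref{inductive}.

\section{Graded Algebras and Wreath Products}\label{graded}

Graded means $\Z/2$-graded. We work in two settings. In the \emph{linear setting}, $\otimes$ is the ordinary tensor product. In the \emph{spin setting}, it is the signed one, in which odd elements of different factors anticommute.

\begin{void}\textbf{The ring $R$.}
We consider semisimple graded $K$-algebras $A$ with a trace form $\tau=\sum_\chi\chi/c(\chi)$ vanishing on odd elements. Here $\chi$ runs over the irreducible characters of $A\otimes\bar K$, and the \emph{Schur elements} $c(\chi)$ are assumed to lie in $\Q^\times$. For a twisted group algebra of $H$, we let $\tau$ be the coefficient of $1$, so that $c(\chi)=|H|/\chi(1)$.

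A graded-simple factor of $A$ has a single Schur element $c$. It has type M if the grading automorphism fixes its irreducible characters, and type Q otherwise. Its \emph{mass} is the image of $c^2$ in $\Theta=K^\times/(1+p\Z_p)$, except that we use $c^2/2$ for type Q in the spin setting. Masses multiply under $\otimes$. Indeed, over $\bar K$ the only case to check is the signed product of two Clifford algebras on one generator, where all three Schur elements equal $2$.

If $f$ is an even idempotent with $AfA=A$, then the corner $fAf$, with the restriction of $\tau$, is graded Morita equivalent to $A$ and has the same Schur elements. A graded-simple algebra has such a corner which is a graded division algebra, unique up to isomorphism. Let $R$ be the free abelian group on pairs (graded division algebra, element of $\Theta$). The graded-simple factors of $A$ and their masses define a class $[A]\in R$, and $\otimes$ makes $R$ a commutative ring. We write $\theta(a)$ for the pair $(K,a)$, and put $t=\theta(p^2)$.

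For $u\in K^\times$ put $A^{(u)}=A_{\rm even}\oplus\sqrt u\,A_{\rm odd}$. This twist induces an automorphism of $R$.
\end{void}

Let $A\wr S_e=A^{\otimes e}\rtimes S_e$, with the form $\tau^{\otimes e}$ extended by zero. Transpositions are declared odd in the linear setting for odd $p$, and even in all other cases.

\begin{lemma}\label{exp}
The rule $\Exp([A];x)=\sum_e[A\wr S_e]x^e$ extends to a homomorphism from $(R,+)$ to $1+xR[[x]]$ with $\Exp(\theta(a)y;x)=\Exp(y;\theta(a)x)$.
\end{lemma}

\begin{proof}
The algebra $(A\times A')\wr S_e$ has a full corner $\prod_j(A\wr S_j)\otimes(A'\wr S_{e-j})$. If $f$ is a full even idempotent of $A$, then $f^{\otimes e}$ is a full idempotent of $A\wr S_e$ with corner $(fAf)\wr S_e$. Dividing $\tau$ by $a$ multiplies the Schur elements of $A\wr S_e$ by $a^e$.

Over $\bar K$, these three facts reduce everything to $A=\bar K$ and $A=\bar K[C_2]$, whose wreath products are twisted group algebras. So $A\wr S_e$ is semisimple with rational Schur elements. Over $K$, the same facts give the lemma.
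\end{proof}

Let $h(\lambda)$ be the product of the hook lengths of a partition $\lambda$, and put
$$P(x)=\sum_\lambda\theta(h(\lambda)^2)x^{|\lambda|},\qquad P_2(x)=\sum_\lambda\theta(h(\lambda)^4)x^{|\lambda|}.$$
If $\lambda$ has $p$-core $\kappa$, $p$-weight $w$ and $p$-quotient $(\lambda^0,\dots,\lambda^{p-1})$, then by \cite[I.1, Example 8]{Mac}
\begin{equation}\label{hooks}
\theta(h(\lambda)^2)=t^w\,\theta(h(\kappa)^2)\prod_i\theta(h(\lambda^i)^2).
\end{equation}

\begin{void}\label{lin}\textbf{Split algebras in the linear setting.}
Suppose $A$ is a product of matrix algebras over $K$. A factor of type Q is equivalent to $K[C_2]$ with odd generator; we denote this class, with mass $1$, by $\q$. On a factor of type M, the grading automorphism is conjugation by some $J$ with $J^2=\delta\in K^\times$. The class depends only on $\delta$ modulo squares; with mass $1$ we denote it by $X_\delta$. We have
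$$X_1=1,\qquad X_\delta X_{\delta'}=X_{\delta\delta'},\qquad \q X_\delta=\q,\qquad \q^2=2\q.$$
Elements of the $\Z[\Theta]$-span of these classes are separated by two ring homomorphisms:
$$\varphi_1\colon\ \q\mapsto2,\ X_\delta\mapsto1,\qquad\qquad \varphi_2\colon\ \q\mapsto0,\ X_\delta\mapsto X_\delta.$$

In $KS_n$, graded by the sign, a self-conjugate $\lambda$ has $\delta=\delta(\lambda)=\prod(-1)^{(m-1)/2}m$, where $m$ runs over its diagonal hook lengths. This is Frobenius' formula for the split characters of $A_n$.

We have $\varphi_1\Exp(X_\delta;x)=P(x)$ and $\varphi_1\Exp(\q;x)=P(x)^2$. Moreover,
\begin{align}
\varphi_2\Exp(X_\delta;x)&=\sum_{\nu=\nu'}\theta(h(\nu)^2)X_{\delta(\nu)}(X_\delta x)^{|\nu|},&\varphi_2\Exp(\q;x)&=P_2(X_{-1}x^2)&&(p\text{ odd}),\label{e-odd}\\
\varphi_2\Exp(X_\delta;x)&=P(X_\delta x),&\varphi_2\Exp(\q;x)&=P_2(x^2)&&(p=2).\label{e-two}
\end{align}
For $X_\delta$, use $\End(U)\wr S_e=\End(U^{\otimes e})\otimes KS_e$ and the fact that $J^{\otimes e}$ commutes with permutations. For $\q$, the characters of $C_2\wr S_e$ fixed by the grading are those labelled $(\lambda,\lambda')$ if $p$ is odd, and $(\lambda,\lambda)$ if $p=2$. Let $s$ be the involution exchanging the two halves of $\{1,\dots,e\}$. On the module induced from the tensor square of a Specht module, one can take $J(g\otimes v\otimes v')=\pm gs\otimes v'\otimes v$, where the sign is the parity of $g$. Thus $J^2$ is the parity of $s$, which is $(-1)^{|\lambda|}$ for odd $p$ and $1$ for $p=2$.
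\end{void}

\begin{void}\textbf{The algebras $\A(H)$.}
Let $H\leq S_n$. In the linear setting put $\A(H)=T(H)=KH$, graded by $\varepsilon$. In the spin setting put $T(H)=K\tilde H/(z+1)$, graded by $\varepsilon$, and $\A(H)=\Cl_n\rtimes H$ with $H$ even. Here $\Cl_n$ has anticommuting odd generators $c_1,\dots,c_n$ of square $1$, which $H$ permutes.

In $\A(S_n)^{(u)}$ with $u=-\eta/2$, the elements $(c_i-c_{i+1})\cdot(i,i+1)$ anticommute with every $c_j$. After a choice of signs they satisfy the relations of the $s_i$. Hence
\begin{equation}\label{sergeev}
\A(H)^{(u)}\cong\Cl_n^{(u)}\otimes T(H).
\end{equation}
In both settings $\A(H\times H')=\A(H)\otimes\A(H')$. If $H$ has degree $p^c>1$, then $\A(H\wr S_e)=\A(H)\wr S_e$.

In the spin setting, $\langle a_1,\dots,a_l\rangle\in R$ denotes the class, with mass $1$, of the Clifford algebra whose generators have squares $a_i$. It is a unit, and it depends only on the Witt class of the quadratic form. For a strict partition $\lambda$ with $l$ parts, put
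$$\bar h(\lambda)=\prod_i\lambda_i!\prod_{i<j}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j},\qquad m(\lambda)=\theta\big(2^l\bar h(\lambda)^2\big).$$
\end{void}

\begin{lemma}[cf.\ \cite{Tur92}]\label{classes}
In the spin setting, $[\A(S_n)]=\sum_\lambda m(\lambda)\langle\lambda\rangle$, summed over the strict partitions of $n$. Consequently
$$\Exp(\theta(2)\langle u\rangle;x)=\sum_{\lambda\text{ strict}}m(\lambda)\langle u\lambda\rangle x^{|\lambda|},\qquad\Exp(1;x)=P(x).$$
\end{lemma}

\begin{proof}
Let $f_\mu$ be the idempotent of the trivial character of the Young subgroup $S_\mu$. We use Sergeev duality \cite[Chapter 3]{CW}. Over $\bar K$, the graded-simple factors are indexed by the strict partitions $\lambda$. The image of $f_\mu$ in the factor $\lambda$ is zero unless $\mu\trianglelefteq\lambda$, and the corner at $f_\lambda$ has dimension $2^l$.

It follows that each factor is defined over $K$. The sums of the $c_j$ over the orbits of $S_\lambda$ commute with $f_\lambda$, anticommute with each other, and have squares $\lambda_i$. They generate a graded-simple algebra of dimension $2^l$, which must be the whole corner. The mass follows from \eqref{sergeev} and Schur's degree formula $\chi_\lambda(1)=2^{\lfloor(n-l)/2\rfloor}n!/\bar h(\lambda)$. Finally, $\Cl_1^{(u)}\wr S_n=\A(S_n)^{(u)}$.
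\end{proof}

\section{Chains in Symmetric Groups}\label{chains}

Call $E\leq S_n$ \emph{split} if it is the direct product of its transitive constituents $V_\Delta$, and these are regular elementary abelian $p$-groups. Call a chain $1<E_1<\dots<E_k$ split if $E_k$ is split and each $E_i$ is a product of subgroups of the constituents of $E_k$.

To an $S_n$-stable set of chains we attach the element $\sum_C(-1)^{|C|}[S_n/H_C]$ of the Burnside ring. Here $C$ runs over orbit representatives and $H_C$ is the stabilizer. If two sets give the same element, then they give the same alternating sum for every function of the conjugacy class of $H_C$.

\begin{lemma}\label{burnside}
\begin{enumerate}
\item The set of all $p$-chains of $S_n$ and the set of split chains give the same element $\Lambda_n$.
\item If $p=2$, the $2$-chains of $A_n$ give $\Lambda_n+\mathrm{Ind}_{S_2\times S_{n-2}}^{S_n}\Lambda_{n-2}$, where $S_2$ acts trivially on $\Lambda_{n-2}$.
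\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{KR} we may use chains of elementary abelian groups. We count fixed points of a subgroup $L$. The count is $\sum_E\mu(1,E)$, where $\mu$ is the M\"obius function of the poset of $L$-invariant elementary abelian $p$-subgroups.

(1) Let $\bar E$ be the product of the transitive constituents of $E$. Fix an $L$-invariant split group $U=\prod V_\Delta$. On the $L$-invariant subgroups of $U$, passing to the product of the projections to the $V_\Delta$ is a closure operator, and $1$ is closed. By Rota's closure theorem \cite{Rot}, $\sum_{\bar E=U}\mu(1,E)$ is the M\"obius number of the lattice of closed subgroups. This is the signed number of $L$-fixed split chains ending at $U$.

(2) Suppose $E\not\leq A_n$. Crapo's complementation formula \cite{Cra} gives $\mu(1,E)=-\sum_u\mu(1,E\cap A_n)$, where $u$ runs over the odd elements of $E$ centralized by $L$. So the count for $A_n$ is the count for $S_n$ plus the counts for the groups $C_{A_n}(u)$, with $u$ an odd involution centralized by $L$. If $u$ is not a transposition, then $O_2(C_{A_n}(u))\neq1$ and its count is zero. If $u$ is a transposition, then $C_{A_n}(u)\cong S_{n-2}$ equivariantly.
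\end{proof}

\begin{void}\label{blocks}\textbf{Blocks.}
A \emph{core} $\kappa$ means:
\begin{itemize}
\item for odd $p$ in the linear setting, a $p$-core up to conjugation;
\item for odd $p$ in the spin setting, a $p$-bar-core;
\item for $p=2$ in both settings, a $2$-core.
\end{itemize}
For odd $p$, characters are assigned to cores as in \cite{Ols}. For $p=2$, let $\rho$ be the self-conjugate partition whose diagonal hook lengths are the odd parts of the strict partition $\lambda$. Then the spin characters labelled by $\lambda$ lie in the block given by the $2$-core of $\rho$ \cite{BO}.

Let $e_\kappa\in\Z_p\tilde S_n^\eta$ be the sum of the block idempotents with core $\kappa$. It is even. The blocks of $\tilde S_n^\eta$ with noncentral defect groups are those with $n>|\kappa|$. For these, $e_\kappa$ is one block, except that for a non-self-conjugate $p$-core it is the sum of two blocks exchanged by $\varepsilon$. The blocks of $\tilde A_n$ with noncentral defect groups are the $e_\kappa$ with $n>|\kappa|$ for odd $p$, and with $n>|\kappa|+2$ for $p=2$.

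Suppose $H$ has a normal $p$-subgroup $Q$ with $C_{S_n}(Q)\leq H$. The lift of $\mathrm{Br}_Q(e_\kappa)$ is an even central idempotent. It cuts out the blocks of $\tilde H$ that induce to $e_\kappa$, and so it defines factors $T(H)_\kappa$ and $\A(H)_\kappa$ independent of $Q$. If $Q$ is split with $n_0$ fixed points, then $\mathrm{Br}_Q(e_\kappa)$ is the idempotent $e_\kappa$ of $\tilde S_{n_0}^\eta$ \cite{Pui,Cab}.
\end{void}

Write $\A_\kappa=\A(S_{|\kappa|})_\kappa$ and $G_\kappa(x)=\sum_n[\A(S_n)_\kappa]x^n$. For $V=\F_p^c$ put
$$\E_c=\sum_F(-1)^{|F|}[\A(V\rtimes P_F)].$$
Here $F$ runs over the flags $0=V_0<\dots<V_j=V$ up to conjugacy, $|F|=j$, and $P_F$ is the stabilizer in $\GL(V)$. The group $V\rtimes P_F$ permutes $V$.

\begin{proposition}\label{product}
With $C$ running over the orbits of $p$-chains of $S_n$,
$$\sum_nx^n\sum_C(-1)^{|C|}[\A(H_C)_\kappa]=G_\kappa(x)\prod_{c\geq1}\Exp(\E_c;x^{p^c}).$$
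\end{proposition}

\begin{proof}
By Lemma~\ref{burnside} we may use split chains. For $k\geq1$, consider weakly increasing split chains $1\leq E_1\leq\dots\leq E_k$. Such a chain induces a weakly increasing flag with $k$ steps on each nontrivial constituent of $E_k$. Its orbit is determined by the number $e_f$ of constituents of each type $f$. Its stabilizer is $S_{n_0}\times\prod_f(V_f\rtimes P_f)\wr S_{e_f}$.

A strict flag or chain of length $j$ underlies exactly $\binom kj$ weak ones. Therefore
$$\sum_nx^n\sum_C\binom k{|C|}[\A(H_C)_\kappa]=G_\kappa(x)\prod_{c,F}\Exp\big([\A(V\rtimes P_F)];x^{p^c}\big)^{\binom k{|F|}}.$$
The coefficients on both sides are polynomials in $k$. Put $k=-1$.
\end{proof}

We shall prove, in both settings and for every core $\kappa$, that
\begin{equation}\label{key}
G_\kappa(x)=[\A_\kappa]x^{|\kappa|}\prod_{c\geq1}\Exp(-\E_c;x^{p^c}).
\end{equation}

\begin{proposition}\label{reduction}
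Suppose that \eqref{key} holds modulo $x^{n+1}$ for all $\kappa$. Then Theorem~\ref{main} holds in degree $n$ for the non-spin characters (in the linear setting) or for the spin characters (in the spin setting).
\end{proposition}

\begin{proof}
The series in Proposition~\ref{product} is then $[\A_\kappa]x^{|\kappa|}$ modulo $x^{n+1}$. If $p=2$ and we use chains of $A_n$ instead, Lemma~\ref{burnside}(2) multiplies it by $1+[\A(S_2)]x^2$. Either way, the coefficient of $x^n$ vanishes for the blocks with noncentral defect groups.

By \eqref{sergeev}, $\sum_C(-1)^{|C|}[T(H_C)_\kappa]=0$. So the graded-simple factors for even chains can be matched with those for odd chains, preserving graded Morita class and mass.

A graded Morita equivalence gives equivalences on modules and on graded modules. Both commute with extension of scalars. The first commutes with twisting by $\varepsilon$, and the second with the parity shift.
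\begin{itemize}
\item Simple $T(H_C)$-modules give the pairs $(C,\chi)$ for $\tilde S_n^\eta$.
\item Simple graded modules give the pairs for $\tilde A_n$, and the shift is conjugation by an odd element. This includes the case $H_C\leq A_n$, where the orbit of $C$ splits in two.
\end{itemize}
The number $|G_C|/\chi(1)$ is $2c$, except for $\tilde A_n$ and type Q, where it is $c$. So type and mass determine the defect and the residue. Finally, if $e_\kappa$ is a sum of two blocks exchanged by $\varepsilon$, then each graded-simple factor has one simple factor in each of them, and the matching restricts to each block.
\end{proof}

\section{General Linear Groups in Defining Characteristic}\label{linear}

This section is in the linear setting. Let $\omega$ be the quadratic character of $\F_p^\times$ and $\zeta$ a primitive $p$-th root of unity. Put $Y=X_{-p}$, noting that $-p$ and $(-1)^{(p-1)/2}p$ agree modulo squares. For $p=2$, put $\omega=1$ and $Y=1$.

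\begin{lemma}\label{clifford}
Let $\Gamma$ be a graded finite group acting on an $\F_p$-space $M$. Suppose $\Gamma$ has a central subgroup $\F_p^\times$ which acts by scalar multiplication and is graded by $\omega^s$. Then
$$[K(M\rtimes\Gamma)]=t^{\dim M}\Big([K\Gamma]+Y^s\sum_X[K\Gamma_X]\Big),$$
where $X$ runs over the orbits of nonzero linear forms on $M$.
\end{lemma}

\begin{proof}
The algebra $KM$ is the product of $K$ and one copy of $K(\zeta)$ for each line of linear forms. The line of $X$ has stabilizer $\Gamma_X\times\F_p^\times$. So the corresponding corner is $K\Gamma_X\otimes(K(\zeta)\rtimes\F_p^\times)$. The second factor is $\End_K(K(\zeta))$, graded by conjugation by the $s$-th power of the quadratic Gauss sum. By Clifford theory, the Schur elements are multiplied by $|M|$.
\end{proof}

Let $\Gamma_n=[K\GL_n(p)]$, graded by $\omega\circ\det$. Put $\hat\Gamma_n=t^{-\binom n2}\Gamma_n$ and $y_m=t^{-\binom m2}x^m$.

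\begin{lemma}\label{green}
The algebra $K\GL_n(p)$ is split, and
$$\sum_n\varphi_1(\hat\Gamma_n)x^n=\prod_{m\geq1}\frac{1-y_m}{1-py_m}.$$
For odd $p$,
$$\sum_n\varphi_2(\hat\Gamma_n)x^n=\prod_{m\geq1}\frac{1-Y^my_m^2}{1-pY^my_m^2}.$$
\end{lemma}

\begin{proof}
By the Jordan form, each conjugacy class is stable under $\Gal(\bar K/K)$. All Schur indices are $1$ by \cite[\S12]{Zel}. So the algebra is split.

In Green's parametrization \cite[Chapter IV]{Mac}, we read each partition by columns. The characters then correspond to sequences $(f_m)_{m\geq1}$ of monic polynomials with $f_m(0)\neq0$ and $\sum m\deg f_m=n$. The degree has $p$-adic valuation $\sum\binom m2\deg f_m$, and its $p'$-part is $\pm1$ modulo $p$. This gives the first formula.

Multiplication by $\omega\circ\det$ negates the roots, so $\chi$ is fixed exactly when every $f_m$ is even. It remains to show that a fixed $\chi$ has $X_\delta=Y^{n/2}$.

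By \cite[\S12]{Zel}, for some partition $\mu$ of $n$, the degenerate Gelfand--Graev character $\psi_\mu$ of the unitriangular group occurs exactly once in $\chi$. The operator $J$ preserves the corresponding line over $K(\zeta)$, and acts on it by a scalar $j$ with $j^2=\delta$. The block scalar matrices of shape $\mu$ also preserve this line. They therefore commute with $J$ on it, which forces every $\mu_i$ to be even.

The automorphism $\zeta\mapsto\zeta^a$ moves the line in the same way as a diagonal matrix of determinant $a^{\sum\binom{\mu_i}2}$. So it multiplies $j$ by $\omega(a)^{n/2}$, as required.
\end{proof}

Let $L_n^{(j)}=\sum_F(-1)^{|F|}[KP_F]$, where $F$ runs over the flags of $\F_p^n$ up to conjugacy and the grading is $\omega\circ\det^j$. Put $L_0^{(j)}=1$.

\begin{proposition}\label{GL}
Let $n\geq1$. If $p$ and $j$ are odd, then $L_n^{(j)}=-\frac{p-1}2\q$. Otherwise $L_n^{(j)}=1-p$.
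\end{proposition}

\begin{proof}
Let $\mathrm{St}(W)$ be the alternating sum of the flags of a space $W$, in the Burnside ring of $\GL(W)$. Its mark at a subgroup is the M\"obius number of the lattice of invariant subspaces. So Crapo's formula gives, for $U\leq W$ with complement $U'$,
\begin{equation}\label{st}
\mathrm{Res}_{\mathrm{Stab}(U)}\mathrm{St}(W)=\mathrm{Ind}_{\GL(U)\times\GL(U')}^{\mathrm{Stab}(U)}\big(\mathrm{St}(U)\times\mathrm{St}(U')\big).
\end{equation}
Define
$$M^{(j)}(a,b)=\sum_F(-1)^{|F|}\big[K\big(\Hom(\F_p^b,\F_p^a)\rtimes(\GL_a(p)\times P_F)\big)\big],$$
where $F$ runs over the flags of $\F_p^b$ and $(g,h)$ is graded by $\omega(\det g\cdot\det h^j)$. Sorting the flags of $\F_p^n$ by their first step gives $\sum_{b=0}^nM^{(1)}(n-b,b)=0$.

Apply Lemma~\ref{clifford} with the scalars of $\GL_a(p)$. A linear form is a map $X\colon\F_p^a\to\F_p^b$, say of rank $r$. Its stabilizer consists of the pairs with $hX=Xg$. So $g$ preserves $\ker X$, and acts on the quotient as $h$ acts on $\mathrm{im}\,X$. By \eqref{st} with $U=\mathrm{im}\,X$,
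$$M^{(j)}(a,b)=t^{ab}\Big(\Gamma_aL_b^{(j)}+Y^a\sum_{r=1}^{\min(a,b)}M^{(j+1)}(a-r,r)L_{b-r}^{(j)}\Big).$$

We iterate this formula. For a partition $\beta=(b_1\geq\dots\geq b_s>0)$, put $b_{s+1}=0$ and $a_j=n-b_1-\dots-b_j$. Since $\sum_ja_jb_j=\binom n2-\binom{n-|\beta|}2-\sum_j\binom{b_j}2$, we obtain, for $n\geq1$,
\begin{equation}\label{rec}
\sum_{|\beta|\leq n}\hat\Gamma_{n-|\beta|}\,Y^{a_1+\dots+a_{s-1}}\prod_{j=1}^st^{-\binom{b_j}2}L^{(j)}_{b_j-b_{j+1}}=0.
\end{equation}
Only the term $\beta=(n)$ involves $L_n$, and $L_n^{(2)}$ is obtained from $L_n^{(1)}$ by forgetting the grading. By induction, it suffices to check that the stated values satisfy \eqref{rec}.

Under $\varphi_1$, each distinct part of $\beta$ contributes a factor $1-p$. The generating series of the products in \eqref{rec} is therefore
$$\prod_m\Big(1+\frac{(1-p)y_m}{1-y_m}\Big)=\prod_m\frac{1-py_m}{1-y_m}.$$
Under $\varphi_2$, for odd $p$, a term survives only if $b_1=b_2$, $b_3=b_4,\dots$ and $n$ is even. Then $a_1+\dots+a_{s-1}\equiv|\beta|/2\pmod 2$, and the series is $\prod_m(1-pY^my_m^2)/(1-Y^my_m^2)$. These two series are the inverses of those in Lemma~\ref{green}, which proves \eqref{rec}.
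\end{proof}

Lemma~\ref{clifford}, together with \eqref{st} for a hyperplane, also gives
\begin{equation}\label{affine}
\sum_F(-1)^{|F|}[K(V\rtimes P_F)]=t^c\big(L_c^{(1)}-Y^cL_{c-1}^{(1)}\big),
\end{equation}
with the grading $\omega\circ\det$. By Proposition~\ref{GL}, this is zero for $c\geq2$.

\section{Odd Primes}\label{odd}

In this section $p$ is odd.

\begin{proposition}\label{oddlin}
Identity \eqref{key} holds in the linear setting.
\end{proposition}

\begin{proof}
The sign of an affine permutation is $\omega\circ\det$. By \eqref{affine}, $-\E_1=t(\frac{p-1}2\q+Y)$ and $\E_c=0$ for $c\geq2$. Under $\varphi_1$, identity \eqref{key} is \eqref{hooks}.

Now apply $\varphi_2$. A self-conjugate $\lambda$ has a self-conjugate core $\kappa$. Its quotient consists of pairs $(\lambda^i,(\lambda^i)')$ for $0\leq i<\frac{p-1}2$, and a self-conjugate middle term $\nu$. In view of \eqref{e-odd}, we must show that modulo squares
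$$\delta(\lambda)=\delta(\kappa)\,\delta(\nu)\,(-p)^{|\nu|}(-1)^{w'},\qquad w'=\sum_{i<(p-1)/2}|\lambda^i|.$$
We argue with diagonal hooks, as in \cite{BN21}. Those of length divisible by $p$ are $p$ times the diagonal hooks of $\nu$, and their number is $|\nu|$ modulo $2$. They contribute $\delta(\nu)(-p)^{|\nu|}$. The remaining ones reduce to those of $\kappa$ in $w'$ steps. Each step replaces some $m$ by $m-2p$, or deletes a pair $m,\,2p-m$. Each step changes $\delta$ by $-1$ modulo squares.
\end{proof}

\begin{lemma}\label{untwist}
Let $N=Q\rtimes\prod_{i=1}^r\GL(V_i)$ be a permutation group on $V_1\times\dots\times V_r$, where $Q$ is a $p$-group and the linear groups act factorwise. Put $c=\sum\dim V_i$ and $b=(-1)^{c-1}$. In the spin setting, for all $H\leq N$,
$$\A(H)\cong\Cl_{p^c}\otimes(KH)^{(b)},$$
where $KH$ is graded by $\varepsilon$. Moreover, $\Cl_{p^c}$ is graded Morita equivalent to $\Cl_1^{(-b)}$. The same holds over $\F_p$.
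\end{lemma}

\begin{proof}
By \eqref{sergeev}, $\A(N)$ is the product of $\Cl_{p^c}$ and a twisted group algebra of $N$. The group $N'=Q\rtimes\prod\mathrm{SL}(V_i)$ has $H^1(N',\Z/2)=H^2(N',\Z/2)=0$ \cite{Ste}. Hence $\tilde N'$ splits uniquely, and the twisting class is inflated from $N/N'$. So it suffices to compute this class on the complement $D=(\F_p^\times)^r$ formed by the matrices $\mathrm{diag}(a,1,\dots,1)$.

Call a quadratic $D$-module hyperbolic if it has the form $U\oplus U^*$. As a quadratic $\F_p^\times$-module, $K^{\F_p}$ is the sum of
\begin{itemize}
\item two trivial lines, of norms $1$ and $p-1$;
\item a line of norm $p-1$ affording $\omega$;
\item hyperbolic planes.
\end{itemize}
Modulo hyperbolic modules, it is thus a line of norm $-1$ affording $\omega$. In particular, $p$ copies of a line of norm $a$ are equivalent to one line of norm $-a$. Taking sums and tensor products, the permutation module of $D$ is $Kv\perp(U\oplus U^*)$, where $v^2=-b$ and $v$ affords $\varepsilon$.

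The Clifford algebra of $U\oplus U^*$ is $\End(\bigwedge U)$, and $D$ acts on it through the representation $\varrho$ on $\bigwedge U$. Put $g'=\varrho(g)^{-1}g$ for even $g\in D$, and $g'=v\varrho(g)^{-1}g$ for odd $g$. These elements supercommute with $\Cl_{p^c}$ and multiply as in $(KD)^{(b)}$.
\end{proof}

\begin{proposition}\label{oddspin}
Identity \eqref{key} holds in the spin setting.
\end{proposition}

\begin{proof}
By Lemma~\ref{untwist}, the class of $\A(V\rtimes P_F)$ is an additive function of the class of $K(V\rtimes P_F)$. So $\E_c=0$ for $c\geq2$.

Now let $c=1$. The algebra $K\AGL_1(p)$ has $\frac{p-1}2$ factors equivalent to $\langle1\rangle$, with Schur element $p(p-1)$. It has one further factor, equivalent to $\langle1,p\rangle$, with Schur element $p$. Since $[\Cl_p]=\theta(2)\langle-1\rangle$, we get
$$-\E_1=t\Big(\tfrac{p-1}2+\theta(2)\langle p\rangle\Big).$$

Strict partitions $\lambda$ with bar-core $\kappa$ correspond to bar-quotients $(\lambda^0;\lambda^1,\dots,\lambda^{(p-1)/2})$, say of total size $w$. Here $p\lambda^0$ consists of the parts of $\lambda$ divisible by $p$ \cite[\S4]{Ols}. By Lemma~\ref{classes}, we must show that
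$$\langle\lambda\rangle=\langle\kappa\rangle\langle p\lambda^0\rangle,\qquad m(\lambda)=t^w\,m(\kappa)\,m(\lambda^0)\prod_{i\geq1}\theta(h(\lambda^i)^2).$$

We reach $\kappa$ by subtracting $p$ from a part, deleting a part $p$, or deleting a pair $j,\,p-j$. Subtracting $p$ from a part prime to $p$ preserves its square class, and $\langle j,p-j\rangle$ is hyperbolic. This gives the first equality.

The bar lengths divisible by $p$ have product $p^w\bar h(\lambda^0)\prod_{i\geq1}h(\lambda^i)$ \cite[\S4]{Ols}. Let $\bar h^*$ be the product of the other bar lengths. It is obtained by omitting the multiples of $p$ from the formula for $\bar h$. By Wilson's theorem, the first two moves preserve $\pm\bar h^*$ modulo $p$. The third move removes the factor $\pm j!(p-j)!/(p-2j)\equiv\pm\frac12$ (cf.\ \cite{Gra}). It also removes two parts, so it preserves $2^l(\bar h^*)^2$ modulo $p$. The second move occurs once for each part of $\lambda^0$. This gives the second equality.
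\end{proof}

\section{The Prime Two}\label{two}

Now let $p=2$. Then $\Theta$ records only valuations, and $t=\theta(4)$. Put $K'=K(\sqrt5)$. This is the unramified quadratic extension, so every unit of $K$ is a norm from it. Let $Z(x)$ be the generating series of the $2$-cores. By \eqref{hooks},
\begin{equation}\label{twocores}
P(x)=Z(x)P(tx^2)^2,\qquad P_2(x)=Z(x)P_2(t^2x^2)^2.
\end{equation}
A self-conjugate partition $\rho$ has a $2$-quotient of the form $(\nu,\nu')$. Its diagonal hook lengths reduce to those of its core in $|\nu|$ steps. Each step replaces some $m$ by $m-4$, which is $5m$ modulo squares, or deletes the pair $1,3$.

\begin{proposition}\label{twolin}
Identity \eqref{key} holds in the linear setting.
\end{proposition}

\begin{proof}
We have $\E_1=-t\q$. The character tables of $S_4$ and $D_8$ give
$$\E_2=[KD_8]-[KS_4]=t^2(1-X_5).$$
For $c\geq3$ the group $\AGL_c(2)$ is even, so $\E_c=0$ by \eqref{affine}. Under $\varphi_1$, identity \eqref{key} is \eqref{hooks}.

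The steps described above give $X_{\delta(\rho)}=X_{\delta(\kappa)}X_5^{|\nu|}$. So by \eqref{e-two}, with $y=t^2x^4$, the image of \eqref{key} under $\varphi_2$ amounts to
$$P_2(X_5y)=P_2(y)\,P(X_5y)/P(y).$$
This holds because $X_5^2=1$ and, by \eqref{twocores}, $P_2/P$ is an even power series.
\end{proof}

The rest of this section is in the spin setting. Put $N=\langle1,3\rangle=\langle1,-5\rangle$. Then $N=\langle a,-5a\rangle$ for every unit $a$, and $N^2=1$. We write $K'$ also for the class of the trivially graded algebra $K'$ with mass $1$.

\begin{lemma}\label{N}
We have $\Exp(N;y)=Z(Ny)\,\Exp(K';ty^2)$.
\end{lemma}

\begin{proof}
Over $K'$, the form $\langle1,-5\rangle$ has two isotropic lines, which are Galois conjugate. Choose one of them, $U$. Then the $e$-th tensor power of the Clifford algebra becomes $\End(\bigwedge U^e)$, and $S_e$ acts through an even representation $\varrho$. The other line gives $\varepsilon\varrho$.

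So over $K$, the centralizer of the tensor power in the wreath product is spanned by the $\varrho(s)^{-1}s$ for even $s$ and the $\sqrt5\,\varrho(s)^{-1}s$ for odd $s$. It is $(KS_e)^{(5)}$, taken with the trivial grading. A pair $\lambda\neq\lambda'$ gives a matrix algebra over $K'$. A self-conjugate $\lambda$ gives the quaternion class $(5,\delta(\lambda))$, which is trivial because $\delta(\lambda)$ is a unit.

The factors of $K'\wr S_e$ correspond to the unordered pairs $\{\mu,\nu\}$ with $|\mu|+|\nu|=e$. For $\mu\neq\nu$, the factor is a matrix algebra over $K'$. For $\mu=\nu$, it is a matrix algebra over $K$, because the swap acts semilinearly on $K'\otimes S^\mu\otimes S^\mu$, where $S^\mu$ is the Specht module.

Conjugation acts on $2$-quotients by $(\mu,\nu)\mapsto(\nu',\mu')$. The lemma now follows from \eqref{hooks}, on sending $\lambda$ to its core and the pair $(\mu,\nu')$.
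\end{proof}

\begin{lemma}\label{E123}
We have $\E_1=-t\theta(2)\langle2\rangle$, $\E_2=-t^3N$ and $\E_3=t^7(K'-2)$.
\end{lemma}

\begin{proof}
The first two formulas follow from Lemma~\ref{classes}, because $\A(D_8)=\A(S_2)\wr S_2$ cancels the factor $\lambda=(4)$ of $\A(S_4)$.

Let $c=3$. An even involution lifts to an involution exactly when its number of transpositions is divisible by $4$. So $\tilde V$ is elementary abelian. The group $\GL_3(2)$ acts affinely on the eight spin characters of $\tilde V$, and an element of order $7$ has orbits of sizes $1$ and $7$.

If some character were fixed, the cover of $\AGL_3(2)$ would be inflated from $\GL_3(2)$. But a transvection has cycle type $2^2$, while its product with a suitable translation has type $2^4$. So no character is fixed, and the action is transitive, with stabilizer $F_{21}=C_7\rtimes C_3$.

The group $F_{21}$ is transitive on the points and on the lines of the Fano plane, and regular on its full flags. It has odd order, so the cover splits over it. Since $[\Cl_8]=t^4$, Clifford theory gives
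$$\E_3=t^7\big(-[KF_{21}]+2[KC_3]-1\big).$$
Finally, $[KC_3]=1+K'$, and $[KF_{21}]=3+K'$ because $\sqrt{-7}\in K$.
\end{proof}

\begin{proposition}\label{twospin}
Identity \eqref{key} holds in the spin setting.
\end{proposition}

\begin{proof}
We first prove \eqref{key} with the product restricted to $c\leq3$. Write a strict partition as $\lambda=\lambda^o\cup2\mu$, where $\lambda^o$ has odd parts. The formula for $\bar h$ gives $m(\lambda)=m(\lambda^o)\,t^{|\mu|}m(\mu)$. So by Lemma~\ref{classes}, the even parts contribute $\Exp(-\E_1;x^2)$.

Let $\rho$ be the self-conjugate partition with diagonal hook lengths $\lambda^o_i=2a_i+1$. Let $\kappa$ be its core and $(\nu,\nu')$ its quotient. The hook formula in Frobenius coordinates is
$$h(\rho)=\prod_i\lambda_i^o\,(a_i!)^2\prod_{i<j}\Big(\frac{\lambda_i^o+\lambda_j^o}{\lambda_i^o-\lambda_j^o}\Big)^2.$$
It gives $m(\lambda^o)=\theta(2^{|\rho|}h(\rho))=\theta(2^{|\kappa|})\,t^{3|\nu|}\,\theta(h(\nu)^2)$. Each of the $|\nu|$ reduction steps multiplies $\langle\lambda^o\rangle$ by $N$. So with $y=t^3x^4$, the odd parts contribute $[\A_\kappa]x^{|\kappa|}P(Ny)$.

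On the other hand, Lemmas~\ref{N} and~\ref{E123} and \eqref{twocores} give
$$\Exp(-\E_2;x^4)\,\Exp(-\E_3;x^8)=Z(Ny)P(ty^2)^2=P(Ny).$$
This proves the restricted identity. In particular \eqref{key} holds modulo $x^{16}$, so Proposition~\ref{reduction} applies to $\tilde A_8$.

It remains to show that $\E_c=0$ for $c\geq4$. Again $\tilde V$ is elementary abelian. Now $H^1(\GL_c(2),V^*)=0$ \cite{Bel}, so some spin character of $\tilde V$ is invariant. Hence the cover of $\AGL_c(2)$ is inflated from a double cover of $\GL_c(2)$. As in \eqref{affine},
$$\E_c=[\Cl_{2^c}]\,t^c(\tilde L_c-\tilde L_{c-1}),$$
where $\tilde L_c$ and $\tilde L_{c-1}$ are the flag sums of the twisted group algebras for $\GL_c(2)$ and its Levi subgroup $\GL_{c-1}(2)$. If the cover splits, both are $-1$ by Proposition~\ref{GL}. This is always so for $c\geq5$ \cite{Ste}.

Suppose that $c=4$ and the cover does not split. It is then $\tilde A_8$. The involutions of the Levi subgroup have cycle type $2^4$ on $V$, so they lift to involutions. The cover of $\GL_3(2)$ is therefore not $\mathrm{SL}_2(7)$, so it splits and $\tilde L_3=-1$.

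The building of $\GL_4(2)\cong A_8$ is equivariantly homotopy equivalent to its complex of $2$-subgroups. So $-\tilde L_4$ is the alternating sum over the chains of $\tilde A_8$, taken on spin characters. By the case $n=8$, only the blocks with central defect group contribute. There is exactly one, lying over the Steinberg block. Its spin part is an order over $\Z_2$ whose reduction is a matrix algebra over $\F_2$. So it is split, with odd Schur element, and $\tilde L_4=-1$.
\end{proof}

Propositions~\ref{reduction}, \ref{oddlin}, \ref{oddspin}, \ref{twolin} and~\ref{twospin} together prove Theorem~\ref{main}.

\section{Brauer Characters and Weights of Spin Blocks}\label{weights}

Let $p$ be odd and work in the spin setting. Let $\sigma$ fix the $p$-power roots of unity and raise the $p'$-roots of unity to the $p$-th power. The Galois group acts on Brauer characters and on weights through $\sigma$.

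We now form $\A(H)$ and $R$ over $\F_p$, without masses. Let $[A]_l$ be the class of $A/\mathrm{rad}\,A$, and let $[A]_0$ be the class of the product of the simple blocks of $A$. Lemma~\ref{exp} holds for each of these, giving maps $\Exp_l$ and $\Exp_0$. Proposition~\ref{product} holds for $[\ ]_l$. The proofs are unchanged.

Let $\pi(x)$ be the generating series of partitions. Then $\Exp_l(1;x)=\pi(x)/\pi(x^p)$ counts $p$-regular partitions, and $\Exp_0(1;x)=\pi(x)/\pi(x^p)^p$ counts $p$-cores.

There are four classes of graded central simple $\F_p$-algebras. They are distinguished by their type, and by whether $\sigma$ fixes or swaps the associated pair of characters. This pair belongs to the algebra in type Q, and to its even part in type M.

\begin{theorem}\label{brauer}
The series $\sum_n[\A(S_n)_\kappa]_l\,x^n$ and the corresponding series for the weights with core $\kappa$ are both equal to $[\A_\kappa]x^{|\kappa|}\pi(x^p)^{(p-1)/2}$.
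\end{theorem}

\begin{proof}
\emph{Brauer characters.} The group $\GL_m(p)$ has $p^m-p^{m-1}$ simple modules. They are defined over $\F_p$, and none is fixed by $\omega\circ\det$. By Lemma~\ref{untwist}, each pair of simple modules of $V\rtimes P_F$ contributes $\langle-b,b\rangle=1$. The alternating number of these simple modules is the coefficient of $y^c$ in $(1-py)/(1-y)$, which is $1-p$. So the analogue of $\E_c$ is $-\frac{p-1}2$ for every $c$. Proposition~\ref{product} becomes
\begin{equation}\label{lsum}
\sum_nx^n\sum_C(-1)^{|C|}[\A(H_C)_\kappa]_l=\pi(x^p)^{-(p-1)/2}\sum_n[\A(S_n)_\kappa]_l\,x^n.
\end{equation}

If $\beta$ is a spin Brauer character of $\tilde S_n^\eta$, then $\beta+\varepsilon\beta$ is a rational combination of the rational-valued functions $\chi+\varepsilon\chi$. So $\sigma$ fixes $\{\beta,\varepsilon\beta\}$, and only the four classes occur in \eqref{lsum}. Their multiplicities are determined by four alternating sums: those of $|\IBr(G_C,B)^\gamma|$, for $G\in\{\tilde S_n^\eta,\tilde A_n\}$ and $\gamma\in\{1,\sigma\}$.

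Since $\gamma$ fixes the $p$-power roots of unity, Brauer's second main theorem gives
$$|\Irr(G_C,B)^\gamma|=\sum_u|\IBr(C_{G_C}(u),B)^\gamma|,$$
where $u$ runs over the classes of $p$-elements of $G_C$. For $u\neq1$ the terms cancel in the alternating sum, because the complex of $u$-invariant $p$-subgroups is $C_G(u)$-contractible \cite{KR}. So for $n>|\kappa|$, the four sums vanish by Proposition~\ref{reduction} (whose proof does not need $n\geq5$). The left side of \eqref{lsum} is therefore $[\A_\kappa]x^{|\kappa|}$, as required.

\emph{Weights.} By \cite{AF,MO}, the normalizer of a weight subgroup has the form $S_{n_0}\times\prod_{\mathbf c}N_{\mathbf c}\wr S_{e_{\mathbf c}}$. Here $\mathbf c=(c_1,\dots,c_r)$ runs over compositions, and $N_{\mathbf c}=Q_{\mathbf c}\rtimes\prod\GL_{c_i}(p)$ is as in Lemma~\ref{untwist}. The block of a weight is given by the core at $S_{n_0}$.

The defect zero characters of $N_{\mathbf c}/Q_{\mathbf c}$ are the $(p-1)^r$ linear twists of the Steinberg character. By Lemma~\ref{untwist}, they contribute $(p-1)^r/2$ times the class $1$. The sum of these numbers over the compositions of $d$ is $(p-1)p^{d-1}/2$. So the weight series is
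$$[\A_\kappa]x^{|\kappa|}\prod_{d\geq1}\Exp_0(1;x^{p^d})^{(p-1)p^{d-1}/2}=[\A_\kappa]x^{|\kappa|}\pi(x^p)^{(p-1)/2}.\qedhere$$
\end{proof}

Thus, in a spin block, the Brauer characters and the weights are equal in number and all have the same class. This gives bijections commuting with $\sigma$ and with $\varepsilon$, respectively with $\sigma$ and with $\tilde S_n^\eta/\tilde A_n$. For $n\neq6$, these operators account for all outer automorphisms, and we recover the main theorem of \cite{DHZ}.

\section{Proof of Theorem~\ref{inductive}}\label{last}

Let $n=5$ or $n\geq8$. The universal $p'$-cover $X$ of $A_n$ is $\tilde A_n$ for odd $p$, and $A_n$ for $p=2$. Accordingly, let $A$ be $\tilde S_n^\eta$ or $S_n$. Then $A$ induces all automorphisms of $X$, and $C_A(X)\leq X$.

By the butterfly theorem and the criterion for block isomorphisms in \cite[Section 2]{FFZ}, it suffices to find a blockwise, $(A\times\Gal(\bar K/K))$-equivariant bijection $\beta\mapsto(Q,\psi)$ for $X$ with the following property. Whenever $\beta$ is $A$-invariant, $\beta$ and $\psi$ have extensions $\tilde\beta\in\IBr(A)$ and $\tilde\psi\in\IBr(N_A(Q))$ such that
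\begin{enumerate}
\item $\mathrm{bl}(\tilde\psi)^A=\mathrm{bl}(\tilde\beta)$;
\item each Galois automorphism fixing $\beta$ multiplies $\tilde\beta$ and $\tilde\psi$ by the same linear Brauer character of $A/X$.
\end{enumerate}
Condition (1) can always be met, since the block $\mathrm{bl}(\tilde\psi)^A$ covers $\mathrm{bl}(\beta)$ and so contains an extension of $\beta$.

For the spin blocks at odd $p$, take the bijection given by Theorem~\ref{brauer}. Matched elements have the same class, and this is exactly condition (2).

For the other blocks, take the bijection of \cite{DH} for $A_n$. If $p=2$, the group $A/X$ has only the trivial Brauer character, so (2) is automatic. If $p$ is odd, all Brauer characters of $S_n$ are rational-valued. By \cite{DH}, all weights of $S_n$ are then Galois-fixed as well, and (2) holds again. This proves Theorem~\ref{inductive}. \qed

\end{document}
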